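\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\tf{\mathring{A}}
\def\e{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[Constant mean curvature slices]{Existence and uniqueness of constant mean curvature slices of asymptotically de Sitter spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neves and Tian used the Kazdan--Warner obstructions to keep the constant mean curvature spheres of an asymptotically hyperbolic manifold from drifting. We carry their idea to the Einstein vacuum equations with positive cosmological constant, and show that every four-dimensional solution with a smooth compact future conformal boundary has Cauchy surfaces of constant mean curvature. Unless the spacetime is de Sitter near infinity, all such surfaces near the boundary approximate metrics of constant scalar curvature. They form finitely many foliations when the boundary is generic, and exactly one when it is round.
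\end{abstract}

\maketitle

\section{Introduction}

Neves and Tian \cite{NT} proved that an asymptotically hyperbolic $3$-manifold whose mass term has positive trace is foliated near infinity by stable spheres of constant mean curvature (CMC). The foliation is unique among those whose outer and inner radii differ by a bounded amount. The difficulty is that the isometries of the model can carry a solution off to infinity, and they overcome it in two steps. An $L^2$ bound on the trace-free second fundamental form, with the theorem of De Lellis and M\"uller \cite{DM}, places the surface near \emph{some} round sphere. The Kazdan--Warner obstructions then express the position of that sphere through the mass, whose positivity forbids drifting.

Here we apply this idea to the existence problem for CMC Cauchy surfaces. These surfaces decouple the constraint equations and provide a geometric time function, but a spatially compact spacetime need not contain any \cite{Ba2}, even in vacuum \cite{CIP}. Deciding when they exist is an old problem, surveyed in \cite{DH}. For a positive cosmological constant, the basic expanding solutions are those with a smooth compact future conformal boundary $S$. Friedrich showed that every conformal class on a closed $3$-manifold is such a boundary \cite{F1}, and that all small vacuum perturbations of de Sitter space have one \cite{F2}.

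Several cases are known. Gerhardt's theorem \cite{Ge} applies when there are barriers. Galloway and Ling \cite{GL} treat future complete spacetimes with a Cauchy surface that expands at least at the de Sitter rate. Fajman and Kr\"oncke \cite{FK} treat perturbations of warped products over Einstein manifolds, under hypotheses that exclude the round sphere, and spacetimes of constant curvature are studied in \cite{ABBZ}. In the Riemannian setting, Mazzeo and Pacard \cite{MP} build a CMC foliation from each nondegenerate metric of constant scalar curvature at infinity, and their argument adapts to our signature. The recent papers \cite{KrW,Te} concern analogous questions in codimension two.

If $S$ has positive Yamabe invariant, the surfaces near $S$ expand more slowly than the de Sitter rate and the natural barriers come in the wrong order. The metrics of constant scalar curvature may also be degenerate. To our knowledge, existence was open in this case, even for general small perturbations of de Sitter space. We prove it for every conformal class. We also describe \emph{all} CMC Cauchy surfaces near $S$, with no assumption of stability or of bounded oscillation.

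The proof follows the two steps of \cite{NT}. In place of the theorem of De Lellis and M\"uller we use a gradient estimate, in the manner of Bartnik \cite{Ba1}, and the integral identity behind the rigidity theorems of Obata \cite{Ob} and Montiel \cite{Mo}. This is the Kazdan--Warner identity \cite{KW} for a vector field that is only approximately conformal, and it also gives the second step. If $S$ is not round, a drifting sequence converges to an asymptotically flat metric, and the identity contradicts the positive mass theorem. The same mechanism underlies the compactness theorem of Schoen \cite{S2} and Li--Zhu \cite{LZ} for the Yamabe problem. If $S$ is round, this mass vanishes, and so does the trace of the mass term used in \cite{NT}. We then expand the identity to second order, where the energy density of the gravitational radiation supplies the positivity.

Two limitations should be noted. Our results concern a neighborhood of $S$ only. Also, for a degenerate conformal class other than the round one we obtain CMC surfaces in general, but a foliation only when the metric is real analytic.

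Section \ref{defs} contains the definitions and the main theorem, and Section \ref{prelim} the basic formulas. Section \ref{grad} proves the gradient estimate. Drifting is ruled out in Section \ref{appr} when $S$ is not round and in Section \ref{uappr} when it is. Section \ref{exist} constructs the surfaces and proves uniqueness.

\section{Definitions and statement of main theorem}\label{defs}

\subsection{Definitions}

Let $(M,g)$ be a four-dimensional spacetime, with connection $D$ and Ricci curvature $Rc$.

\begin{defi}
A globally hyperbolic spacetime $(M,g)$ is \emph{asymptotically de Sitter} if:
\begin{itemize}
\item[(i)] $Rc=3g$;
\item[(ii)] the future of some Cauchy surface is $(0,\rho_0)\times S$, with $S$ a closed connected $3$-manifold and $\rho$ decreasing to the future, and there
$$g=\rho^{-2}(-d\rho^2+g_\rho)$$
for a family of Riemannian metrics $g_\rho$ which is smooth up to $\rho=0$.
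\end{itemize}
\end{defi}

Condition (ii) is the usual normal form near a smooth compact conformal boundary $S=\{\rho=0\}$. Only the conformal class $[g_0]$ is intrinsic. Each metric $a^{-2}g_0$ has a defining function $\rho_a=\rho/a+O(\rho^2)$ for which $g$ takes the same form. This function is found by solving a noncharacteristic first order equation \cite{Gr}, so it depends smoothly on $a$. An index $0$ marks the geometric quantities of $g_0$.

A \emph{slice} is a smooth spacelike Cauchy surface in $(0,\rho_0)\times S$. Equivalently, it is a graph $\{\rho=w(x)\}$ with $|dw|_{g_w}<1$. We write $\overline w=\max w$ and $\underline w=\min w$. The mean curvature $H$ is the trace of the second fundamental form with respect to the future unit normal.

A metric on $S$ of constant scalar curvature $R$ is \emph{nondegenerate} if $R/2$ is not a positive eigenvalue of $-\Delta$. We call $[g_0]$ nondegenerate if all its metrics of constant scalar curvature are. This holds for a generic class; see \cite{KMS}.

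We call $S$ \emph{round} if it is conformal to the unit sphere $S^3\subset\mathbb R^4$, and we then always take $g_0$ of curvature one. In this case Lemma \ref{round} gives
$$g_\rho=(1+\rho^2/4)^2\bigl(g_0+\rho^3\kappa+O(\rho^5)\bigr),$$
where $\kappa$ is trace-free and divergence-free. By Friedrich's theorem \cite{F1}, every such $\kappa$ occurs and determines the spacetime near $S$ up to isometry. In particular, $\kappa\equiv0$ exactly when $(M,g)$ is de Sitter space near $S$. Otherwise Lemma \ref{round} shows that exactly one choice of $g_0$ is \emph{balanced}, meaning that
\begin{equation}\label{balanced}
\int_{S^3}x_i|\kappa|^2d\mu_0=0\quad\mbox{for }i=1,\dots,4.
\end{equation}

\subsection{Statement of main result}

We say that slices \emph{approximate} a metric on $S$ if $\overline w\to0$ and their induced metrics, multiplied by suitable constants, converge smoothly to it.

\begin{thm}\label{main}
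Let $(M,g)$ be asymptotically de Sitter and not isometric to de Sitter space near $S$. There are $\rho_1>0$ and $C$ such that the following hold.
\begin{itemize}
\item[(i)] Every neighborhood of $S$ contains CMC slices. If $g_\rho$ is real analytic in $(\rho,x)$ up to $\rho=0$, a neighborhood of $S$ is foliated by them.
\item[(ii)] Every CMC slice with $\overline w\leq\rho_1$ satisfies $\overline w\leq C\underline w$. Every sequence of CMC slices with $\overline w\to0$ has a subsequence which approximates a metric of constant scalar curvature in $[g_0]$.
\item[(iii)] If $[g_0]$ is nondegenerate, it contains finitely many such metrics of unit volume, and each is approximated by a CMC foliation of a neighborhood of $S$. Every CMC slice with $\overline w\leq\rho_1$ is a leaf of one of these foliations.
\item[(iv)] If $S$ is round, the balanced metric is approximated by a CMC foliation of a neighborhood of $S$. Every CMC slice with $\overline w\leq\rho_1$ is a leaf of it.
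\end{itemize}
\end{thm}

In de Sitter space the level sets of all the functions $\rho_a$ with $a^{-2}g_0$ round have constant mean curvature. So existence holds there, while (ii) and the uniqueness in (iv) fail. Together with \cite{F2} we obtain

\begin{cor}
Every asymptotically de Sitter spacetime has a CMC Cauchy surface. In particular, so does the maximal development of any smooth vacuum initial data sufficiently close to those of de Sitter space.
\end{cor}

From now on $C$, and the constants implied by $O(\cdot)$, depend only on $(M,g)$ and the choice of $g_0$.

\section{Preliminaries}\label{prelim}

Set $t=\log(2/\rho)$ and $\bar g=\rho^{-2}g_\rho$, so that $g=-dt^2+\bar g$. A dot denotes $\partial_t$. The level sets of $t$ have shape operator $K=\frac12\bar g^{-1}\partial_t\bar g$, and the Einstein equations read
\begin{equation}\label{einstein}
\dot K+(\tr K)K+Rc(\bar g)=3I,\qquad \tr\dot K+|K|^2=3,\qquad \dv_{\bar g}K=d\tr K.
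\end{equation}
We need the first terms of the Fefferman--Graham expansion \cite{FG}. Put $k=K-I=-\frac12\rho g_\rho^{-1}\partial_\rho g_\rho$. The first equation becomes
$$-\rho\partial_\rho k+3k+(\tr k)(I+k)+\rho^2Rc(g_\rho)=0.$$
Let $P=Rc_0-\frac14R_0g_0$ and $J=d\mu_{g_\rho}/d\mu_0$. Comparing the coefficients of $\rho$ and $\rho^2$ gives
\begin{equation}\label{fg}
k=-\rho^2P+O(\rho^3),\quad g_\rho=g_0+\rho^2P+O(\rho^3),\quad J=1+\tfrac18R_0\rho^2+O(\rho^3).
\end{equation}

The metrics of curvature one in the conformal class of $S^3$ are $a^{-2}g_0$, where $a$ lies in the hyperbolic space
$$\mathbb H=\{a(x)=a_0+\vec a\cdot x\;|\;a_0^2-|\vec a|^2=1,\ a_0>0\}.$$

\begin{lemm}\label{round}
Let $S$ be round. Write $\bar g=\cosh^2t\,\sigma$ and $K=\tanh t\,I+\hat k$.
\begin{itemize}
\item[(i)] There is a trace-free and divergence-free tensor $\kappa$ with
$$\sigma=g_0+\rho^3\kappa+O(\rho^5),\qquad \hat k=-\tfrac32\rho^3\kappa+O(\rho^5).$$
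\item[(ii)] $\tr K=3\tanh t+\frac9{16}\rho^6|\kappa|^2+O(\rho^7)$.
\item[(iii)] Replacing $g_0$ by $a^{-2}g_0$, with $a\in\mathbb H$, replaces $|\kappa|$ by $a^3|\kappa|$.
\item[(iv)] If $\kappa\not\equiv0$, the function $\mathcal P(a)=\int_{S^3}a^3|\kappa|^2d\mu_0$ has exactly one critical point on $\mathbb H$. It is nondegenerate and gives the unique balanced metric.
\end{itemize}
\end{lemm}

\begin{proof}
Since $\cosh t=\rho^{-1}(1+\rho^2/4)$, \eqref{fg} shows that $\sigma-g_0$ and $\hat k=\frac12\sigma^{-1}\dot\sigma$ are $O(\rho^3)$. The first equation in \eqref{einstein} is
$$\partial_t\hat k+3\tanh t\,\hat k+(\tr\hat k)(\tanh t\,I+\hat k)+\cosh^{-2}t\,(Rc(\sigma)-2I)=0.$$
So for $m=3,4$ the coefficient $\hat k_m$ of $\rho^m$ satisfies $(3-m)\hat k_m+(\tr\hat k_m)I=0$. Hence $\tr\hat k_3=0$ and $\hat k_4=0$. The third equation gives $\dv_0\hat k_3=0$, which proves (i). The second equation is
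$$\partial_t(\cosh^2t\,\tr\hat k)=-\cosh^2t\,|\hat k|^2,$$
and integrating it from $t$ to infinity proves (ii).

In orthonormal frames containing $\partial_t$, the Weyl tensor is $O(\rho^3)$. Up to sign, its electric part is $\dot K+K^2-I=\frac32\rho^3\kappa+O(\rho^5)$. The unit normals to the level sets of $\rho$ and $\rho_a$ differ by $O(\rho)$, so the leading term of $\rho^3|\kappa|$ is the same for both. This proves (iii).

Along a unit speed geodesic of $\mathbb H$ we have $a''=a$ and $(a^3)''\geq3a^3$, so the Hessian of $\mathcal P$ is positive. Also $\mathcal P(a)\geq a_0^3/C$, because $\int(1+\vec b\cdot x)^3|\kappa|^2d\mu_0$ has a positive minimum over $|\vec b|\leq1$. Thus $\mathcal P$ has exactly one critical point. By (iii), $\mathcal P(a)$ is the value of $\int|\kappa|^2d\mu_0$ for the choice $a^{-2}g_0$. Hence that choice is balanced exactly when $a$ is critical.
\end{proof}

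Now let $\Sigma$ be the slice $\{\rho=w\}=\{t=u\}$. We identify it with $S$ and evaluate all functions of $t$ at $t=u(x)$. Its metric is $\gamma=\bar g-du^2$, its connection is $\nabla$, and its shape operator is $A$, with trace-free part $\tf$. The future unit normal is $\nu=\Theta\partial_t+Y$, where
\begin{equation}\label{normal}
\Theta=(1-|dw|^2_{g_w})^{-1/2},\qquad Y=\Theta\,\bar g^{-1}du=-\Theta w\,g_w^{-1}dw.
\end{equation}
We always measure $Y$ with $\bar g$. Then
$$|Y|^2=|\nabla u|^2=\Theta^2-1,\qquad\gamma^{-1}=\bar g^{-1}+Y\otimes Y,\qquad d\mu=\Theta^{-1}w^{-3}J\,d\mu_0.$$
For a $\bar g$-symmetric endomorphism $E$, define $E_\Sigma$ by $\gamma(E_\Sigma\cdot,\cdot)=\bar g(E\cdot,\cdot)$, that is,
\begin{equation}\label{restr}
E_\Sigma X=EX+\Theta\,du(EX)\,Y.
\end{equation}
Let $\Gamma$ be the difference between the connections of $g_\rho$ and $g_0$, taken at fixed $\rho$.

\begin{lemm}\label{graph}
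Let $f(t)$ be a positive function with primitive $h$. Set $E=K-(\dot f/f)I$ and $Z=fY$.
\begin{itemize}
\item[(i)] $\nabla^2u=\Theta A-K_\Sigma$ and $\nabla^2h=f(\Theta A-E_\Sigma)-\dot fI$.
\item[(ii)] For every tangent vector $X$,
$$AX=f^{-1}\bigl(\nabla^0_XZ+\Gamma(X,Z)\bigr)+\Theta(\dot f/f)X+\Theta EX+du(X)EY.$$
\item[(iii)] If $H$ is constant, then $\dv\tf=0$ and
$$\int_\Sigma f\bigl(\Theta|\tf|^2-\tr(\tf E_\Sigma)\bigr)d\mu=0.$$
\end{itemize}
\end{lemm}

\begin{proof}
The first formula follows from $D^2t=-\bar g(K\cdot,\cdot)$ and $dt(\nu)=\Theta$. The second follows from the first and $\bar g=\gamma+du^2$. Differentiating $\nu$ along $X+du(X)\partial_t$ and dropping the $\partial_t$ component, we find
$$AX=\nabla^0_XY+\Gamma(X,Y)+\Theta KX+du(X)KY,$$
which is (ii). Since $g$ is Einstein, the Codazzi equation gives $\dv A=dH$. If $H$ is constant, then $\int\tr(\tf\,\nabla^2h)\,d\mu=0$, and (iii) follows from (i).
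\end{proof}

\begin{lemm}\label{F}
The graph of $\delta v$ has mean curvature $3-\delta^2F(\delta,v)$, where $F$ is a quasilinear operator whose coefficients are smooth up to $\delta=0$. For bounded $v$ and $dv$, its principal part is $v(g_0^{ij}+O(\delta^2))\nabla^0_{ij}v$. Moreover,
$$F(0,v)=v\Delta_0v-\tfrac32|\nabla^0v|^2+\tfrac14R_0v^2=\tfrac14R(v^{-2}g_0).$$
\end{lemm}

\begin{proof}
Let a prime denote $\partial_\rho$. The first variation of $|\Sigma|=\int\Theta^{-1}w^{-3}J\,d\mu_0$ gives
$$H=3\Theta-\frac wJ\dv_0(J\Theta\,g_w^{-1}dw)-\frac{wJ'}{\Theta J}+\frac{w\Theta}2(g_\rho^{-1})'(dw,dw).$$
Substitute $w=\delta v$ and use \eqref{fg}.
\end{proof}

\section{Gradient estimate}\label{grad}

In this section $\Sigma$ is a CMC slice and $\e=\overline w$. The ratio $\overline w/\underline w$ is arbitrary.

\begin{prop}\label{gradient}
If $\e$ is sufficiently small, then
$$\Theta-1\leq C\e w,\qquad|\nabla^0w|^2\leq C\e w,\qquad|H-3|\leq C\e\underline w.$$
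\end{prop}

\begin{proof}
Lemma \ref{graph} (i) gives
\begin{equation}\label{lapu}
\Delta u=\Theta H-3-|Y|^2-\tr k-\bar g(kY,Y).
\end{equation}
Evaluating this at the minimum and the maximum of $u$, we obtain
\begin{equation}\label{Hbound}
3-C\e^2\leq H\leq3+C\underline w^2.
\end{equation}
Set
$$q=\Theta-H/3,\qquad Q=q/w.$$
Because $q=(\Theta-1)+(3-H)/3$, it suffices by \eqref{Hbound} and \eqref{normal} to prove that $Q\leq C\e$.

We first estimate $\Delta Q$. Let $\Pi=\rho^{-1}\bar g(k\cdot,\cdot)$, viewed as a tensor on $M$ which vanishes on $\partial_t$. Take $f=h=1/\rho$ in Lemma \ref{graph}. From $d\Theta=A(\nabla u,\cdot)-\bar g(KY,\cdot)$ we get
$$dQ=\tf(\nabla h,\cdot)-\Pi(\nu,\cdot).$$
Taking the divergence on $\Sigma$ yields
\begin{multline*}
\Delta Q=w^{-1}\Theta|\tf|^2-2\langle\tf,\Pi\rangle_\gamma-\tfrac13H\tr_g\Pi-(\dv_g\Pi)(\nu)\\
-\tfrac43H\,\Pi(\nu,\nu)-(D_\nu\Pi)(\nu,\nu).
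\end{multline*}

We estimate these terms in pairs. By \eqref{fg}, the components of $\Pi$ and $D\Pi$ in orthonormal frames containing $\partial_t$ are $O(\rho)$. Hence $|\Pi|_\gamma\leq C\Theta^2w$, and the first two terms add up to at least $-C\Theta^3w^3$. Next,
$$(\dv_g\Pi)(\partial_t)=-\langle\Pi,K\rangle=-\tr_g\Pi+O(\rho^3),\qquad(\dv_g\Pi)(Y)=O(\rho^2|Y|).$$
So the third and fourth terms add up to $q\tr_g\Pi+O(\Theta w^3+w^2|Y|)$. Finally, $\Pi(\partial_t,\cdot)$, $(D_{\partial_t}\Pi)(\partial_t,\cdot)$ and $(D\Pi)(\partial_t,\partial_t)$ all vanish, so the last two terms are $O(\Theta w|Y|^2)$. Using $\Theta^2=1+|Y|^2$, we conclude that
\begin{equation}\label{lapQ}
\Delta Q\geq-C\Theta w\,(|Y|^2+|q|+w^2).
\end{equation}

The function $w$ will absorb this error. Note that $\Theta-1\leq|Y|^2/2$. For small $\e$, \eqref{lapu} and \eqref{Hbound} give
\begin{align*}
\Delta w=w(|Y|^2-\Delta u)&\geq w\bigl(\tfrac25|Y|^2+(3-H)-Cw^2\bigr)\\
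&\geq\tfrac15w\,(|Y|^2+q-C_1w^2)
\end{align*}
for some constant $C_1\geq1$.

Let $N\geq2C_1$, and suppose that $Q\geq N\e$ at a maximum point of $Q\exp(w/(20\e))$. At this point $q\geq Nw^2$, and so
$$\Delta w\geq\tfrac1{10}w(|Y|^2+q),\qquad|\nabla\log Q|^2=\frac{w^2|Y|^2}{400\e^2}\leq\frac{w|Y|^2}{400\e}.$$
Also $\Theta/Q\leq(2+q)/Q\leq2/(N\e)+\e$. With \eqref{lapQ}, it follows that
$$0\geq\Delta\Bigl(\log Q+\frac w{20\e}\Bigr)\geq\frac{w(|Y|^2+q)}\e\Bigl(\frac1{400}-\frac CN-C\e^2\Bigr),$$
where $C$ does not depend on $N$. This is impossible for $N$ large and $\e$ small. Hence $Q\leq2N\e$ everywhere.
\end{proof}

\section{Approximation to metrics of constant scalar curvature}\label{appr}

Let $\Sigma_j$ be CMC slices with $\e_j=\overline w_j\to0$, and set $v_j=w_j/\e_j$. By Proposition \ref{gradient}, the functions $\sqrt{v_j}$ are uniformly Lipschitz, and the constants
$$\lambda_j=F(\e_j,v_j)=(3-H_j)/\e_j^2$$
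satisfy $|\lambda_j|\leq C\min v_j$. After passing to a subsequence, $\lambda_j\to\lambda$ and $v_j\to a$ uniformly, where $a\geq0$, $\max a=1$, and $\sqrt a$ is Lipschitz.

On compact subsets of $\{a>0\}$, Lemma \ref{F} and the $W^{2,p}$ and Schauder estimates show that the convergence is smooth. There $a^{-2}g_0$ has constant scalar curvature $4\lambda$. Its trace-free Ricci tensor $T$ is the trace-free part of $P+a^{-1}\nabla^0\nabla^0a$. The slices drift exactly when $a$ has a zero.

Let $L=-8\Delta_0+R_0$. When $L$ is positive, $G_p$ denotes its Green function with pole $p$, normalized to be asymptotic to $1/r$, where $r$ is the distance to $p$.

\begin{lemm}\label{poles}
If $a$ has a zero, then $\lambda=0$, $L$ is positive, the zeros $p_1,\dots,p_l$ are finite in number, and
$$a^{-1/2}=\sum_ic_iG_{p_i}\quad\mbox{with }c_i>0.$$
\end{lemm}

\begin{proof}
The bound on $\lambda_j$ gives $\lambda=0$. The function $\varphi=a^{-1/2}$ is continuous with values in $(0,\infty]$, is not identically infinite, and satisfies $L\varphi=0$ where it is finite. It is therefore $L$-superharmonic. In particular it is integrable, and $L\varphi$ is a finite nonnegative measure $\omega$ supported on $\{a=0\}$. Since $\varphi$ is unbounded, $\omega\neq0$. Pairing with the first eigenfunction of $L$ shows that $L$ is positive, so $\varphi$ is the Green potential of $\omega$.

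The average of $G_y$ over $B_r(p)$ is at most $C/\max\{r,d(y,p)\}$. Hence, by dominated convergence,
$$\limsup_{r\to0}\ r^{-2}\int_{B_r(p)}\varphi\,d\mu_0\leq C\,\omega(\{p\}).$$
If $a(p)=0$, the Lipschitz bound gives $\varphi\geq1/(Cd(\cdot,p))$. So every zero is an atom of $\omega$ whose mass is bounded below uniformly, and the lemma follows.
\end{proof}

\begin{prop}\label{obata}
The tensor $T$ is square integrable, and
$$\int_S|T|^2d\mu_0\leq\int_S\langle T,P\rangle d\mu_0.$$
\end{prop}

\begin{proof}
Take $f=1/\rho$ and $E=k$ in Lemma \ref{graph}, and set
$$T_j=-w_j^{-2}\tf,\qquad P_j=-w_j^{-2}\Theta^{-1}k_{\Sigma_j}.$$
Part (iii) of that lemma reads
$$\int_S\bigl(|T_j|^2_\gamma-\tr(T_jP_j)\bigr)J\,d\mu_0=0.$$
By \eqref{fg}, \eqref{restr} and Proposition \ref{gradient}, we have $P_j\to P$, $J\to1$ and $w_j^2\gamma\to g_0$ uniformly on $S$. The norm of an endomorphism is conformally invariant, so $T_j$ is bounded in $L^2(g_0)$.

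On compact subsets of $\{a>0\}$ we have $Z/\e_j\to-\nabla^0a$ smoothly, and Lemma \ref{graph} (ii) gives $T_j\to T$. Since $a$ has at most finitely many zeros, $T_j\to T$ weakly in $L^2$. The result follows from the lower semicontinuity of the norm.
\end{proof}

We use the positive mass theorem in the following form \cite{SY,S1,LP}. If $L$ is positive and $S$ is not round, then
\begin{equation}\label{pmt}
G_p=r^{-1}+m(p)+O(r)\quad\mbox{with }m(p)>0,
\end{equation}
and the expansion may be differentiated twice. In dimension three, the form of this expansion and the sign of $m(p)$ are the same for all metrics in the conformal class.

\begin{thm}\label{nodrift}
If $S$ is not round, then $a>0$. Hence $v_j\to a$ smoothly and the slices $\Sigma_j$ approximate $a^{-2}g_0$.
\end{thm}

\begin{proof}
Suppose that $a$ has zeros. By Lemma \ref{poles} and \eqref{pmt}, near $p_i$ we have
$$a=c_i^{-2}\bigl(r^2-2m_ir^3+O(r^4)\bigr),\qquad m_i=m(p_i)+\sum_{s\neq i}\frac{c_s}{c_i}G_{p_s}(p_i)>0.$$
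Therefore
$$a^{-1}\nabla^0a=\frac2r\partial_r+O(1),\qquad|T|=O(r^{-1}),\qquad T(\partial_r,\partial_r)=-\frac{4m_i}r+O(1).$$
The contracted Bianchi identity for the scalar-flat metric $a^{-2}g_0$ is equivalent to $\dv_0(a^{-1}T)=0$. Integrating by parts outside the balls $B_r(p_i)$ gives
\begin{align*}
\int_S\langle T,T-P\rangle d\mu_0&=\int_Sa^{-1}\langle T,\nabla^0\nabla^0a\rangle d\mu_0\\
&=-\lim_{r\to0}\sum_i\int_{\partial B_r(p_i)}a^{-1}T(\nabla^0a,\partial_r)=32\pi\sum_im_i.
\end{align*}
(This is the expression of the mass as a flux of the Ricci tensor \cite{AH}.) The right-hand side is positive, which contradicts Proposition \ref{obata}.
\end{proof}

\section{Unique approximation when the boundary is round}\label{uappr}

In this section $S$ is round, $\kappa\not\equiv0$, and $g_0$ is balanced. Now $P=g_0/2$, so Proposition \ref{obata} gives $T=0$. Thus the Hessian of $a$ is a multiple of the metric away from finitely many points, and
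\begin{equation}\label{affine}
a=a_0+\vec a\cdot x\quad\mbox{with }a_0\geq|\vec a|.
\end{equation}
In de Sitter space every such function with maximum one occurs as a limit. To show that $\vec a=0$ we must therefore bring in $\kappa$. Define
$$\mathcal W(v)=\int_{S^3}\Bigl(v^3\langle\nabla^0v,\nabla^0|\kappa|^2\rangle+6v^2|\nabla^0v|^2|\kappa|^2\Bigr)d\mu_0.$$

\begin{prop}\label{kw}
Every CMC slice with $\e=\overline w$ sufficiently small satisfies $\mathcal W(w)\leq C\e^6$.
\end{prop}

\begin{proof}
Take $f=\cosh t$ and $E=\hat k$ in Lemma \ref{graph}. Let $B$ be the trace-free part of $A-\Theta^{-1}E_\Sigma$. Since $d\mu=\Theta^{-1}f^3d\mu_\sigma$, part (iii) of that lemma becomes
$$\int_{S^3}f^4\bigl(|B|_\gamma^2+\Theta^{-1}\tr(BE_\Sigma)\bigr)d\mu_\sigma=0.$$
By \eqref{normal} and Proposition \ref{gradient}, both $\Theta-1$ and the endomorphism $X\mapsto du(X)Y$ are $O(\e w)$. With Lemma \ref{round} (i), this gives
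$$f^3\Theta^{-1}E_\Sigma\,d\mu_\sigma=\bigl(-\tfrac32\kappa+O(\e w)\bigr)d\mu_0.$$
The error contributes $O(\e|B|)$ to the integrand, which is bounded by $\frac12f^4|B|_\gamma^2+C\e^6$. Hence
\begin{equation}\label{lower}
\int_{S^3}f\tr(B\kappa)\,d\mu_0\geq-C\e^6.
\end{equation}

Because $\kappa$ is trace-free, Lemma \ref{graph} (ii) and \eqref{restr} give the exact formula
\begin{multline*}
f\tr(B\kappa)=\tr(\kappa\,\nabla^0Z)+\tr\bigl(\kappa\,\Gamma(\cdot,Z)\bigr)\\
+f(\Theta-\Theta^{-1})\tr(\kappa E)+f\,du\bigl((\kappa E-E\kappa)Y\bigr).
\end{multline*}
The first term integrates to zero, since $\kappa$ is divergence-free. For the second, we have $Z=-\nabla^0w+O(\e^3)$ and
$$\Gamma^j_{il}=\tfrac12w^3\bigl(\nabla^0_i\kappa_{jl}+\nabla^0_l\kappa_{ij}-\nabla^0_j\kappa_{il}\bigr)+O(w^5)$$
in a $g_0$-orthonormal frame. The first and third derivatives cancel when paired with $\kappa_{ij}$, and so
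$$\tr\bigl(\kappa\,\Gamma(\cdot,Z)\bigr)=-\tfrac14w^3\langle\nabla^0w,\nabla^0|\kappa|^2\rangle+O(\e^6).$$
For the third term, $\Theta-\Theta^{-1}=\Theta|dw|^2_{g_w}$ gives
$$f(\Theta-\Theta^{-1})\tr(\kappa E)=-\tfrac32w^2|\nabla^0w|^2|\kappa|^2+O(\e^6).$$
The last term is $O(\e^6)$, because $\kappa E-E\kappa=O(w^5)$. So the left-hand side of \eqref{lower} equals $-\frac14\mathcal W(w)+O(\e^6)$.
\end{proof}

\begin{thm}\label{centered}
For every sequence of CMC slices with $\overline w_j\to0$, the functions $w_j/\overline w_j$ converge smoothly to $1$.
\end{thm}

\begin{proof}
It suffices to show that each subsequential limit $a$ of Section \ref{appr} equals $1$. Since $\mathcal W$ is homogeneous of degree four, Proposition \ref{kw} gives $\mathcal W(v_j)\leq C\e_j^2$. The gradients of $v_j$ are bounded and converge almost everywhere, so $\mathcal W(a)\leq0$.

Write $\ell=\vec a\cdot x$ in \eqref{affine}. Then $\Delta_0\ell=-3\ell$ and $|\nabla^0\ell|^2=|\vec a|^2-\ell^2$. Integration by parts gives
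$$\mathcal W(a)=\int_{S^3}|\kappa|^2a^2\bigl(3|\nabla^0a|^2-a\Delta_0a\bigr)d\mu_0=3\int_{S^3}|\kappa|^2a^2\bigl(|\vec a|^2+a_0\ell\bigr)d\mu_0.$$
By \eqref{balanced} we may replace $a^2\ell$ with $(a^2-a_0^2)\ell=(a+a_0)\ell^2$. Therefore
$$0\geq\mathcal W(a)=3\int_{S^3}|\kappa|^2\bigl(a^2|\vec a|^2+a_0(a+a_0)\ell^2\bigr)d\mu_0.$$
Since $\kappa\not\equiv0$, this forces $\vec a=0$ and $a=1$.
\end{proof}

Theorems \ref{nodrift} and \ref{centered} apply to every sequence of CMC slices with $\overline w\to0$. Together they prove part (ii) of Theorem \ref{main}.

\section{Existence and uniqueness of constant mean curvature foliations}\label{U}\label{exist}

Fix $\alpha\in(0,1)$. By Lemma \ref{F}, $F$ is a smooth map into $C^{0,\alpha}$, defined for positive $v\in C^{2,\alpha}$ and small $\delta\geq0$. We extend it to small negative $\delta$ by extending $g_\rho$. The solutions found below are smooth by elliptic regularity.

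We will use the following observation. Let $w_s=\delta(s)v_s$, where $v_s>0$ is smooth in $s$ up to $s=0$, and $\delta(s)>0$ satisfies $\delta\to0$ and $\delta'/\delta\to\infty$ as $s\to0$. Then $\partial_s\log w_s>0$ for small $s>0$, so the graphs of $w_s$ foliate a neighborhood of $S$.

\begin{proof}[Proof of Theorem \ref{main} (iii)]
The construction is that of \cite{MP}. Let $v_0^{-2}g_0$ have unit volume and constant scalar curvature $R$, and consider the system
$$F(\delta,v)=\lambda,\qquad\int_Sv^{-3}d\mu_0=1$$
for $(v,\lambda)$. At $\delta=0$, its linearization at $(v_0,R/4)$ in the direction $(v_0\phi,c)$ is
$$\Bigl((\Delta+R/2)\phi-c,\ -3\int_S\phi\,d\mu\Bigr),$$
where $\Delta$ and $d\mu$ belong to $v_0^{-2}g_0$. It is invertible by nondegeneracy. So for small $\delta$ there is a locally unique solution $(v_\delta,\lambda_\delta)$, smooth in $\delta$, and the graphs of $\delta v_\delta$ form a CMC foliation.

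Part (ii) applied to these leaves gives $\max v_0\leq C\min v_0$, with $C$ independent of $v_0$. The volume condition, the maximum principle and elliptic estimates then show that the set of all such $v_0$ is compact. It is discrete by local uniqueness, and hence finite.

Given CMC slices with $\overline w_j\to0$, set $\delta_j=(\int w_j^{-3}d\mu_0)^{-1/3}$. By Theorem \ref{nodrift}, a subsequence of $w_j/\delta_j$ converges smoothly to one of the $v_0$. Local uniqueness shows that these slices are eventually leaves. This proves the last assertion for $\rho_1$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
Let $g_0$ be balanced, and set $\lambda(\delta)=\frac32(1+\delta^2/4)^{-1}$. Thus $3\tanh t=3-\delta^2\lambda(\delta)$ when $\rho=\delta$. We solve
\begin{equation}\label{eq}
F(\delta,v)=\lambda(\delta)
\end{equation}
near $(\delta,v)=(0,1)$. There the linearization in $v$ is $\Delta_0+3$. Let $\Lambda$ be its kernel, spanned by the $x_i$, and let $\pi$ be the $L^2$ projection onto $\Lambda$.

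For $a\in\mathbb H$ near $1$, the level set $\{\rho_a=\delta\}$ is the graph of $\delta b(a,\delta)$, where $b$ is smooth and $b(a,0)=a$. By Lemma \ref{round} (ii) and (iii),
\begin{equation}\label{approx}
F(\delta,b(a,\delta))=\lambda(\delta)-\tfrac9{16}\delta^4a^6|\kappa|^2+O(\delta^5).
\end{equation}
Since $T_1\mathbb H=\Lambda$, for small $\delta$ every $v$ near $1$ is uniquely of the form $b(a,\delta)+y$, with $a$ near $1$, $y$ small, and $\pi y=0$.

By the implicit function theorem, the equation $F(\delta,b+y)-\lambda(\delta)\in\Lambda$ has a unique small solution $y(a,\delta)$, which is smooth. By \eqref{approx} it is $O(\delta^4)$. Hence
$$y=\delta^4\tilde y(a,\delta),\qquad F(\delta,b+y)-\lambda(\delta)=\delta^4\psi(a,\delta),$$
with $\tilde y$ and $\psi\in\Lambda$ smooth up to $\delta=0$. Writing $\Delta_a$ for the Laplacian of $a^{-2}g_0$, we have
$$\psi(a,0)=(\Delta_a+3)(\tilde y/a)-\tfrac9{16}a^6|\kappa|^2.$$

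For $a'\in T_a\mathbb H$, the function $a'/a$ lies in the kernel of $\Delta_a+3$. Integrating against it, with the measure $a^{-3}d\mu_0$, gives the Kazdan--Warner obstruction
$$\int_{S^3}a^{-4}a'\,\psi(a,0)\,d\mu_0=-\tfrac9{16}\int_{S^3}a^2a'|\kappa|^2d\mu_0=-\tfrac3{16}\,d\mathcal P(a').$$
For $a$ near $1$, the left-hand side is a nondegenerate pairing between $T_a\mathbb H$ and $\Lambda$. By Lemma \ref{round} (iv), $\psi(\cdot,0)$ therefore has a nondegenerate zero at $a=1$.

A second use of the implicit function theorem gives a locally unique smooth solution $a(\delta)$ of $\psi=0$. So in a fixed $C^{2,\alpha}$ neighborhood of $1$, equation \eqref{eq} has exactly one solution $v_\delta$ for each small $\delta>0$. It is smooth up to $\delta=0$, with $v_0=1$. The graphs of $\delta v_\delta$ form the required foliation.

Now take any CMC slices with $\overline w_j\to0$. By Theorem \ref{centered},
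$$(3-H_j)/\overline w_j^2\to F(0,1)=3/2.$$
Define $\delta_j>0$ by $3-H_j=\delta_j^2\lambda(\delta_j)$. Then $\delta_j/\overline w_j\to1$, so $w_j/\delta_j$ solves \eqref{eq} and tends smoothly to $1$. It equals $v_{\delta_j}$ for large $j$, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
By (iv) we may assume that $S$ is not round. Let $\mathcal Y$ be the Yamabe invariant of $[g_0]$, and let $\mathcal M$ be the set of $v$ such that $v^{-2}g_0$ has unit volume and total scalar curvature $\mathcal Y$. By the solution of the Yamabe problem, $\mathcal M$ is nonempty and compact in the space of smooth positive functions \cite{S1,LP,LZ}.

Let $\Sigma$ be the graph of $\delta v$, and define
$$\mathcal V_\delta(v)=\int_S\Bigl(1+3\int_v^1s^{-4}J(\delta s,x)\,ds\Bigr)d\mu_0,\qquad\mathcal E_\delta(v)=4\delta^{-2}\bigl(\mathcal V_\delta(v)-\delta^3|\Sigma|\bigr).$$
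Up to a term independent of $v$, $\mathcal V_\delta$ is $3\delta^3$ times the spacetime volume between a fixed slice and $\Sigma$. By \eqref{fg}, both functionals are smooth up to $\delta=0$, and
$$\mathcal V_0=\int_Sv^{-3}d\mu_0,\qquad\mathcal E_0=\int_S\bigl(2v^{-3}|\nabla^0v|^2+R_0v^{-1}-\tfrac32R_0\bigr)d\mu_0.$$
These are the volume and, up to an additive constant, the total scalar curvature of $v^{-2}g_0$. Set
$$\mathcal J_\delta=\mathcal E_\delta-\mathcal Y\,\mathcal V_\delta^{1/3}+(\mathcal V_\delta-1)^2.$$
The set of minimizers of $\mathcal J_0$ is exactly $\mathcal M$. At a critical point of $\mathcal J_\delta$ with $\delta>0$, the first variation of area is a constant multiple of that of volume, so $\Sigma$ is a CMC slice.

Choose $N$ so that the open convex set $\mathcal C=\{v>1/N,\ \|v\|_{C^{2,\alpha}}<N\}$ contains $\mathcal M$. On $\mathcal C$, for small $\delta$,
$$\mathcal J_\delta''(v)(\phi,\phi)\geq C^{-1}\|\nabla^0\phi\|^2_{L^2}-C\|\phi\|^2_{L^2}.$$
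Let $\Lambda$ now be the sum of finitely many eigenspaces of $\Delta_0$, so large that this form is positive on $\Lambda^\perp$, and let $\pi$ be the projection onto $\Lambda$.

By strict convexity, the restriction of $\mathcal J_\delta$ to $\mathcal C\cap\pi^{-1}(z)$ has at most one critical point $v(z,\delta)$. The linearized equation on $\Lambda^\perp$ is injective and Fredholm of index zero. So, by the implicit function theorem, $v(z,\delta)$ exists and is smooth on an open set containing $\pi(\mathcal M)\times\{0\}$. This set contains $U\times[-\delta_0,\delta_0]$ for some $\delta_0>0$ and some compact neighborhood $U\subset\Lambda$ of $\pi(\mathcal M)$.

Put $\Phi(z,\delta)=\mathcal J_\delta(v(z,\delta))$. The function $\Phi(\cdot,0)$ attains its minimum over $U$ only on $\pi(\mathcal M)$. Hence $\Phi(\cdot,\delta)$ has an interior minimum point for every small $\delta>0$, and these points approach $\pi(\mathcal M)$ as $\delta\to0$. At each of them $v(z,\delta)$ is a critical point of $\mathcal J_\delta$. This gives CMC slices with $\overline w\leq N\delta$.

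If $g_\rho$ is real analytic, then so are $v(z,\delta)$ and $\Phi$. The set $\{\partial_z\Phi=0,\ \delta>0\}$ is then semianalytic, and its closure contains a point $(z_0,0)$ with $z_0\in\pi(\mathcal M)$. The curve selection lemma \cite{Lo} gives an analytic arc $(z(s),\delta(s))$ which starts at $(z_0,0)$ and lies in this set for $s>0$. Since $\delta(s)$ vanishes to finite order, $\delta'/\delta\to\infty$. The graphs of $\delta(s)\,v(z(s),\delta(s))$ therefore foliate a neighborhood of $S$.
\end{proof}

\end{document}
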